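# Two latent dimensions capture the entropy production of high-dimensional diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latent Embeddings of Nonequilibrium Systems (LENS) estimate entropy production with a time-reversal classifier whose logit is quadratic in $M$ learned features. The existing universality theorem lets $M$ grow with both the state dimension and the accuracy. Here, we prove that $M=2$ suffices in every state dimension as the sampling interval $\tau$ tends to zero, for linear diffusions and for smooth diffusions on a torus. We also determine how fast the missing entropy production vanishes. Let $r$ be the rank of the curl of the thermodynamic force. For $M<r$, the optimal deficit is of order $\tau^{1/2}$ at $M=2,3$ and of order $\tau$ at $M=6,7$, up to logarithms, and of exact order $\tau$ at every $M\ge8$. The lower bounds hold for all measurable encoders. The limiting captured entropy production therefore cannot count irreversible degrees of freedom, but its rate of convergence can: for latent linear dynamics, the deficit falls to $O(\tau^2)$ once $M$ exceeds $r$.

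*Introduction*—A nonequilibrium steady state dissipates through currents that may involve very many coordinates. Low-dimensional pictures of these currents help to identify what drives a system, and a natural measure of their quality is the share of the entropy production rate (EPR) that they retain. To interpret this share, one must know how much EPR a representation of a given dimension can hold.

Variational estimators and arrow-of-time classifiers learn dissipation directly from trajectories [1–3], while linear methods divide it among components or oscillatory modes [4,5]. Ji, Raj, Eysenbach and Reddy combined estimation with nonlinear dimensionality reduction in LENS [6]. Their universality theorem approximates a continuous antisymmetric logit uniformly on a compact set, using all monomials up to a high degree as features. It gives neither a rate nor a lower bound, and we know of no later result that does so for nonlinear encoders of fixed dimension. The closest mathematical work concerns fluids. Three-dimensional velocity fields can be approximated by the current of a two-component wave function [7] or by dense superfluid vortices [8]. Those results treat continuous currents, whereas a classifier is limited by its sampling interval.

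In this Letter, we show that two features are universal for entropy production, whatever the state dimension $N$. We then find the optimal exponent of $\tau$ for every latent dimension $2\le M<r$ other than $M=4,5$. All results are analytic, and the proofs are in the Supplementary Information.

*LENS Construction*—Consider a stationary diffusion $dX=f(X)\,dt+\sqrt{2D}\,dW$ with density $\rho$ and constant positive definite $D$. We treat two classes, which contain the bead–spring chains and the driven periodic potential of Ref. [6]:

- **(L)** $f(x)=Gx$ on $\mathbb R^N$, where the eigenvalues of $G$ have negative real part.
- **(T)** $f$ is any smooth drift on the torus $\mathbb R^N/\mathbb Z^N$.

The thermodynamic force is the one-form $\alpha=(D^{-1}f-\nabla\log\rho)\cdot dx$, and the EPR is $\dot S=\mathbb E[\alpha^\top D\alpha]$. Its curl $F=d\alpha$ measures the affinity of small cycles [9,10]. Let $r$, an even number, be the largest rank of $F$ over the state space.

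Write $p_\tau$ for the density of $(x,y)=(X_0,X_\tau)$, and $\mathbb E$ for the corresponding expectation. With an encoder $\phi$ into $\mathbb R^M$, a skew-symmetric $A$ and a symmetric $B$, the LENS logit is

$$S(x,y)=\phi(y)^\top A\phi(x)+\tfrac12\phi(y)^\top B\phi(y)-\tfrac12\phi(x)^\top B\phi(x).\tag{1}$$

An orthogonal change of features puts $A$ in the block form of Ref. [6]. The objective is $J(S)=2\,\mathbb E\log\sigma(S)$, where $\sigma$ is the logistic function. Over all antisymmetric logits, it is maximized by $S^*=\log[p_\tau(x,y)/p_\tau(y,x)]$. We define the *deficit*

$$\Delta(S)=\frac2\tau\,[J(S^*)-J(S)],\qquad \Delta_M(\tau)=\inf_{\phi,A,B}\Delta(S),\tag{2}$$

where $\phi$ ranges over all Borel maps. The uninformative classifier has $\Delta(0)\to\dot S$, so $\Delta_M$ measures the EPR that $M$ features miss.

*Universality in Fixed Dimension*—Put $L=\log(1/\tau)$. Our main result (Theorem 1) is summarized below. Implied constants depend on the system but not on $\tau$.

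| Latent dimension | Lower bound, if $M<r$ | Upper bound, for every system |
|---|---|---|
| $M=2,3$ | $\tau^{1/2}$ | $\tau^{1/2}L^2$ |
| $M=4,5$ | $\tau$ | $\tau^{1/2}L^2$ |
| $M=6,7$ | $\tau$ | $\tau L^5$ |
| $M\ge8$ | $\tau$ | $\tau$ |

A single feature captures nothing, since $\Delta_1\to\dot S$. Two is therefore the smallest universal dimension.

The two-dimensional encoder works like a clock whose hand advances by the entropy produced, in units of a small quantum $\kappa$. Its angle must be a function of the state, although $\alpha$ is not a gradient. Vortices absorb this mismatch at a cost of order $\kappa$, up to a logarithm. The hand must also move less than a fraction of a turn between frames, which requires $\kappa\gtrsim\sqrt\tau$. A helicity argument shows that no other encoder with $M\le3$ improves the resulting exponent. With six or eight features, we instead concentrate the force on sparse walls that take turns using the same features.

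*Linear Stochastic Dynamics*—In class (L), $\alpha=\Lambda x\cdot dx$ with $\Lambda=D^{-1}G+\Sigma_\infty^{-1}$, where $\Sigma_\infty$ is the stationary covariance. Hence $r=\operatorname{rank}(\Lambda-\Lambda^\top)$. For a bead–spring chain, $\Lambda-\Lambda^\top$ is tridiagonal, with entries proportional to $1/T_i-1/T_{i+1}$. For even $N$, its Pfaffian is the product of the entries with odd $i$. The 16-bead chain with alternating temperatures thus has $r=16$.

For this chain, Ji et al. report that two linear features explain 25% of the EPR [6]. Every affine encoder with $M<16$ indeed keeps a deficit bounded away from zero (Corollary 1). Two nonlinear features, however, recover the whole EPR as $\tau\to0$. The optimal deficit has exact order $\tau$ for $8\le M\le15$ and vanishes at $M=16$.

*Nonlinear Stochastic Dynamics*—The table holds for arbitrary smooth forces on a torus. It also holds when the state is seen through any injective nonlinear map, because such a map leaves $\Delta_M$ unchanged. This covers nonlinear observations of latent linear dynamics, a case raised as future work in Ref. [6]. There, the least $M$ with $\Delta_M=o(\tau)$ is $r$ or $r+1$. Since $r$ is even, the scaling of the deficit identifies it exactly.

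*Discussion and Outlook*—With unrestricted encoders, a large captured share of the EPR is not evidence that the irreversible dynamics is low-dimensional. Counting irreversible degrees of freedom requires a restriction on the encoder or a comparison across sampling intervals.

Our results concern the population objective as $\tau\to0$, which is a different regime from uniform approximation at fixed $\tau$. The encoders we construct oscillate on short scales, and the constants depend on $N$. We make no claim that gradient training finds these encoders, so the numerical findings of Ref. [6] are not contradicted. The exponent for $M=4,5$ remains undetermined between $1/2$ and $1$, and we have not optimized the logarithms.

# Supplementary Information

## A. Overview of Methods

Appendix B reduces the deficit to a mean-square approximation problem. Appendix C states and proves the main theorem.

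Throughout, $\tau$ is small, $\varepsilon=\sqrt\tau$, and $\|\cdot\|$ is the $L^2$ norm under $p_\tau$. Positive constants $c,C$, and those implicit in $\lesssim$, do not depend on $\tau$ or on the encoder. For a function $u$ of the state, we abbreviate $u=u(x)$, $u'=u(y)$ and $\delta u=u'-u$. The trapezoid rule for $\int u\,dv$ is

$$\langle u,v\rangle=\tfrac12(u+u')(v'-v).$$

It satisfies

$$\langle u,v\rangle+\langle v,u\rangle=\delta(uv),\qquad \langle u,v\rangle=\tfrac12(uv'-vu')+\tfrac12\delta(uv).\tag{S1}$$

In particular, a sum of $m$ brackets is a LENS logit with $M=2m$.

## B. The LENS Objective

### 1. Short-Time Form of the Optimal Logit

**Lemma 1.** *There is a Lipschitz map $z=(p_1,q_1,\dots,p_n,q_n)$, with $n=N$ in class (L) and $n=N+1$ in class (T), for which the following hold. Put*

$$a=\sum_j\langle p_j,q_j\rangle,\qquad Z=1+|z|+|z'|,\qquad R=|z'-z|.$$

*(a) $\|S^*-a\|\lesssim\varepsilon^3$.*

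*(b) $\mathbb E e^{cZ^2}+\mathbb E e^{cR^2/\tau}+\mathbb E e^{c|a|/\varepsilon}\le C$.*

*(c) Fix $C_0$ and a bounded set. Uniformly for $x$ in that set and $|y-x|\le C_0\varepsilon$, we have $p_\tau(x,y)\gtrsim\varepsilon^{-N}$ and $S^*=\int_{[x,y]}\alpha+O(\varepsilon^3)$, where $[x,y]$ is the straight segment.*

*Proof.* Since $|a|\lesssim ZR$, the third bound in (b) follows from the first two.

In class (L), $y$ given $x$ is Gaussian with mean $e^{G\tau}x$ and covariance $\Sigma_\tau=2\tau D+O(\tau^2)$. With $\bar x=(x+y)/2$,

$$y-e^{G\tau}x=\tfrac12(I+e^{G\tau})(y-x)-(e^{G\tau}-I)\bar x .$$

Taking the part of $\log p_\tau$ that is odd in $y-x$ gives

$$S^*=(y-x)^\top\Lambda_\tau\bar x,\qquad \Lambda_\tau=(I+e^{G\tau})^\top\Sigma_\tau^{-1}(e^{G\tau}-I)+\Sigma_\infty^{-1}=\Lambda+O(\tau).\tag{S2}$$

Take $p=\Lambda x$ and $q=x$. Then $a=(y-x)^\top\Lambda\bar x=\int_{[x,y]}\alpha$, and all three claims follow from Gaussian estimates.

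In class (T), let $q$ be a smooth embedding of the torus in $\mathbb R^{N+1}$. Its differential is injective, so $\alpha=\sum_jp_j\,dq_j$ for smooth $p_j$. The trapezoid rule gives $a=\int_{[x,y]}\alpha+O(|y-x|^3)$ for nearby points. Claim (b) holds because $z$ and the drift are bounded.

We use two standard facts about the transition density $k_\tau$. First, it has the following short-time expansion [11, Thm. 2.30]. There are smooth $\Phi_j$ such that, for every large $J$ and uniformly near the diagonal,

$$k_\tau(x,y)=\gamma_\tau(y-x)\,e^{\frac12\int_{[x,y]}D^{-1}f}\Big[1+\sum_{j=1}^J\tau^j\Phi_j(x,y)\Big]+O(\tau^{J-N/2}).$$

Here $\gamma_\tau$ is the centered Gaussian density with covariance $2\tau D$. Second, Aronson's bounds [12] give $e^{-C/\tau}\le k_\tau\le C\tau^{-N/2}$, so $|S^*|\lesssim1/\tau$.

Choose $C_1$ so that the event $|y-x|^2>C_1\tau L$ has probability $O(\tau^6)$. This event contributes $O(\tau^4)$ to $\|S^*-a\|^2$. Off this event, $\gamma_\tau$ is at least a fixed power of $\tau$, so for large $J$ the remainder has relative size $O(\tau^2)$. Since $\Phi_1(x,y)-\Phi_1(y,x)=O(|y-x|)$, we obtain

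$$S^*=\int_{[x,y]}\alpha+O(\tau|y-x|+\tau^2).$$

This proves (a) and, together with the expansion, (c). ∎

### 2. The Deficit as a Mean-Square Error

**Lemma 2.** *For an antisymmetric logit $S$, put $e=S-S^*$. Then*

$$c\,\mathbb E\big[\min(e^2,1)\,\mathbf 1_{|S^*|\le1}\big]\le\tau\Delta(S)\le\tfrac12\|e\|^2.\tag{S3}$$

*If $e$ is square integrable, then $|\mathbb ES-\mathbb ES^*|\lesssim\varepsilon\|e\|$. Both $\Delta(0)$ and $\mathbb ES^*/\tau$ tend to $\dot S$.*

*Proof.* Let $\bar p$ be the symmetrization of $p_\tau$, so that $p_\tau=2\sigma(S^*)\bar p$. Substituting into $J$ gives $\tau\Delta(S)=4\,\mathbb E\,\mathcal K(S^*,S)$, where

$$\mathcal K(s,t)=(t-s)^2\int_0^1(1-u)\,\sigma'\big(s+u(t-s)\big)\,du$$

is the Kullback–Leibler divergence between Bernoulli laws with logits $s$ and $t$. The expectation may be taken under either $\bar p$ or $p_\tau$, because $\mathcal K(-s,-t)=\mathcal K(s,t)$.

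The bound $\sigma'\le1/4$ gives the upper estimate in (S3). For the lower estimate, note that $\sigma'\ge c$ on $[-2,2]$ and that $\mathcal K$ increases as $t$ moves away from $s$.

Antisymmetry also gives $\mathbb ES=\mathbb E[S\tanh(S^*/2)]$. Hence $|\mathbb Ee|\le\frac12\|e\|\|S^*\|\lesssim\varepsilon\|e\|$.

By Lemma 1, $(S^*)^2/\tau$ is uniformly integrable. Its mean tends to $2\dot S$, because $(y-x)/\varepsilon$ is asymptotically $\mathcal N(0,2D)$ and independent of $x$. The two limits follow from $\mathcal K(s,0)\sim s^2/8$ and $s\tanh(s/2)\sim s^2/2$ as $s\to0$, these expressions also being upper bounds. ∎

### 3. Potential Differences at No Extra Dimension

**Lemma 3.** *Let $\psi$ take values in $\mathbb R^M$ and satisfy $|\Pi\psi|\equiv1$ for some coordinate projection $\Pi$. Let $g$ be real-valued, and suppose that $\psi$ and $g$ have moments of all orders. For every skew-symmetric $A$, the function $\psi'^\top A\psi+\delta g$ is an $L^2$ limit of LENS logits of dimension $M$.*

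*Proof.* Take $\phi=(1+g/\lambda)\psi$ and $B=\lambda\Pi$. The logit (1) becomes

$$(1+g/\lambda)(1+g'/\lambda)\,\psi'^\top A\psi+\delta g+\frac{\delta(g^2)}{2\lambda}.$$

Let $\lambda\to\infty$. ∎

## C. Universality of Representations in Fixed Dimension

Padding with zero features shows that $\Delta_M$ is nonincreasing in $M$. The table in the main text is therefore a consequence of the following theorem.

**Theorem 1.** *For every system of class (L) or (T), the following hold as $\tau\to0$.*

1. *$\Delta_1\to\dot S$.*
2. *$\Delta_2\lesssim\tau^{1/2}L^2$, $\ \Delta_6\lesssim\tau L^5$, and $\Delta_8\lesssim\tau$.*
3. *If $M<r$, then $\Delta_M\gtrsim\tau$. If $r\ge4$, then $\Delta_3\gtrsim\tau^{1/2}$.*
4. *In class (L), $\Delta_{r+1}\lesssim\tau^2$ and $\Delta_N=0$. In class (T), $\Delta_{2N+2}\lesssim\tau^2$.*

For the upper bounds, we compress the logit $a$ of Lemma 1 with two random constructions and then fix a good realization. For the lower bounds, we sum the logit around triangles. This removes $B$ and exposes the rank of $A$, which we compare with the rank of $F$.

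### 1. Two Features

We first construct the clock. It is the phase of the Gaussian entire function [13], whose zeros play the role of the vortices in Refs. [7,8].

**Lemma 4.** *For each $\kappa\in(0,1]$ there is a Borel function $\theta$ of the state, with values in $[0,2\pi)$, such that*

$$\theta'-\theta\equiv a/\kappa+\vartheta\pmod{2\pi},\qquad|\vartheta|\le\pi,\qquad\|\vartheta\|^2\lesssim\tau L/\kappa .$$

*Proof.* Put $\zeta=p+iq\in\mathbb C^n$. With independent standard complex Gaussians $\xi_\nu$, indexed by multi-indices, define

$$\Psi(\zeta)=e^{-|\zeta|^2/4\kappa}\sum_\nu\frac{\xi_\nu}{\sqrt{\nu!}}\Big(\frac{\zeta}{\sqrt{2\kappa}}\Big)^\nu,\qquad\theta=\arg\Psi+\frac{p\cdot q}{2\kappa}\pmod{2\pi},$$

where $\arg0=0$. Fix $(x,y)$, and set $u=R^2/2\kappa$ and $w=\frac12(p\cdot q'-q\cdot p')$. The variables $\Psi,\Psi'$ have unit variance and covariance $e^{-u/2+iw/\kappa}$. Therefore

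$$\Psi'=e^{iw/\kappa}\big(e^{-u/2}\Psi+\sqrt{1-e^{-u}}\,\xi\big),$$

with $\xi$ a standard complex Gaussian independent of $\Psi$. By (S1), the congruence holds with $\vartheta=\arg(1+\sqrt v\,\xi/\Psi)$ and $v=e^u-1$.

We have $|\arg(1+b)|\le\pi\min(1,|b|)$ for complex $b$, and $\Pr(|\xi/\Psi|^2>t)=1/(1+t)$. The mean of $\vartheta^2$ over the field is thus at most $\pi^2h(v)$, where $h(v)=v\log(1+1/v)$.

The function $h$ is increasing, concave and at most 1. Treating $u\le1$ and $u>1$ separately gives $h(e^u-1)\le2h(u)$. By Jensen's inequality and $\mathbb Eu\lesssim\tau/\kappa$, the mean of $\|\vartheta\|^2$ over the field is $O(\tau L/\kappa)$. Some realization does at least as well as the mean. ∎

The simplest way to read the clock is to take $\phi=\sqrt\kappa(\cos\theta,\sin\theta)$ and $B=0$. This gives $S=\kappa\sin(\theta'-\theta)$, so $|S-a|\le\kappa|\vartheta|+|a|^3/6\kappa^2$. With $\kappa=\tau^{2/5}$, the deficit is $O(\tau^{2/5}L)$. Universality at $M=2$ therefore does not need the matrix $B$. To reach the optimal exponent, we use $B$ to remove the cubic error of the sine.

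**Lemma 5.** *There is a LENS logit with $M=2$ and $\|S-S^*\|^2\lesssim\tau^{3/2}L^2$.*

*Proof.* Write $\theta=2\pi k/3+\beta$ with $k\in\{0,1,2\}$ and $0\le\beta<2\pi/3$. Define

$$\psi=\Big(\cos\frac{2\pi k}3,\ \sin\frac{2\pi k}3\Big),\qquad T=\frac{4\pi}{3\sqrt3}(\psi_1\psi_2'-\psi_2\psi_1')+\delta\beta .$$

Then $T=2\pi j/3+\delta\beta$, where $j\in\{-1,0,1\}$ and $j\equiv k'-k\pmod3$. Consequently $T\equiv\theta'-\theta\pmod{2\pi}$ and $|T|<4\pi/3$.

Suppose that $|a|/\kappa\le\pi/3$ and $|\vartheta|\le\pi/3$. Then $T-a/\kappa-\vartheta$ is a multiple of $2\pi$ of modulus less than $2\pi$, so it vanishes. In the remaining cases we use $|\kappa T-a|\le4\pi\kappa/3+|a|$. Altogether,

$$|\kappa T-a|\le5\kappa|\vartheta|+5|a|\,\mathbf 1_{|a|>\pi\kappa/3}.$$

Take $\kappa=C_2\varepsilon L$ with $C_2$ large. By Lemma 1(b), the second term has squared norm $O(\tau^3)$. By Lemma 4, the first has squared norm $O(\kappa\tau L)=O(\tau^{3/2}L^2)$. Lemma 3 with $\Pi=I$ approximates $\kappa T$ arbitrarily well by LENS logits, and Lemma 1(a) finishes the proof. ∎

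By Lemma 2, the LENS estimate $\mathbb ES/\tau$ converges to $\dot S$ along these encoders.

### 2. Six and Eight Features

The next construction rewrites $a$ as a sum of terms supported near walls, and assigns each piece of wall to one of $m$ pairs of features. The assignment is in the spirit of Ostrand's colored coverings [14].

**Lemma 6.** *There is a LENS logit with $M=6$ and $\|S-S^*\|\lesssim\tau L^{5/2}$, and one with $M=8$ and $\|S-S^*\|\lesssim\tau$.*

*Proof.* Let $m\in\{3,4\}$. We regard all functions as functions of $z\in\mathbb R^{2n}$ and measure distances in that space.

*Step 1: Decomposition into walls.* Set

$$\ell_k=2^{k+3}\varepsilon,\qquad w_k=(k+1)\varepsilon\le\ell_k/8,\qquad0\le k\le K,$$

where $K=O(L)$ is chosen so that $1\le\ell_K<2$. For each coordinate $t$ of $z$ and each level $k$, draw an independent uniform shift $s\in[0,\ell_k)$. Define the staircase $t^{(k)}=s+\ell_k\lfloor(t-s)/\ell_k\rfloor$.

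For one pair $(p,q)$ of coordinates, use the conventions $q^{(-1)}=q$ and $p^{(K+1)}=0$. Telescoping gives

$$\langle p^{(0)},q\rangle=\sum_{k=0}^K\Big[\langle p^{(k)}-p^{(k+1)},q^{(k)}\rangle-\langle p^{(k)},q^{(k)}-q^{(k-1)}\rangle\Big].$$

Exchange the arguments of the last bracket using (S1), and sum over the $n$ pairs. The result is

$$a=\sum_i\langle u_i,v_i\rangle+\delta g+e_0,\qquad e_0=\sum_j\langle p_j-p_j^{(0)},q_j\rangle.\tag{S4}$$

Here $g$ grows at most polynomially. Also $|e_0|\lesssim\varepsilon R$, so $\|e_0\|\lesssim\tau$.

The $v_i$ run once through all $2n(K+1)$ staircases. We order them by nonincreasing level, and write $\ell_i,w_i$ for the values at the level of $v_i$. In every case $|u_i|\le2\ell_iZ$, where the factor $Z$ is needed only for $u_i=p_j^{(K)}$. Let $\Gamma_i$ be the union of the hyperplanes, or walls, on which $v_i$ jumps.

*Step 2: Coloring.* Let $c_i(z)$ be the least integer $b\ge1$ such that fewer than $b$ indices $j<i$ satisfy $\operatorname{dist}(z,\Gamma_j)\le3bw_j$. Define

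$$E_{i,b}=\{z:\operatorname{dist}(z,\Gamma_i)\le w_i,\ c_i(z)=b\}.$$

We claim that if $j<i$, $z\in E_{i,b}$ and $\tilde z\in E_{j,b}$, then $|z-\tilde z|>2w_j$.

Suppose not. By minimality of $c_j(\tilde z)$, at least $b-1$ indices $l<j$ have $\operatorname{dist}(\tilde z,\Gamma_l)\le3(b-1)w_l$. Since $w_l\ge w_j$, each of them has $\operatorname{dist}(z,\Gamma_l)\le3bw_l$. Moreover, $\operatorname{dist}(z,\Gamma_j)\le3w_j$. We have found $b$ qualifying indices below $i$, which contradicts $c_i(z)=b$.

For fixed $b$, the closed $w_i$-neighborhoods of the sets $E_{i,b}$ are therefore disjoint whenever their distances to those sets are attained. To avoid this qualification, we use $U_{i,b}=\{z:|z-\tilde z|\le w_i\text{ for some }\tilde z\in E_{i,b}\}$, and these sets are disjoint by the claim. They are Borel, because $E_{i,b}$ is a locally finite union of polyhedra defined by strict and weak inequalities.

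*Step 3: The encoder.* If $v_i$ is the staircase of $t$ with shift $s$, let $\chi_i=(-1)^{\lfloor(t-s)/\ell_i\rfloor}$. Within distance $w_i$ of the wall $t=s+\nu\ell_i$, put $\tilde u_i=\frac12(-1)^\nu\ell_iu_i$. For $b=1,\dots,m$, define

$$P_b=\sum_i\tilde u_i\,\mathbf 1_{E_{i,b}},\qquad Q_b=\begin{cases}\chi_i&\text{on }U_{i,b},\\1&\text{outside }\bigcup_iU_{i,b}.\end{cases}$$

Since $Q_1^2\equiv1$, Lemma 3 and (S1) show that $\sum_b\langle P_b,Q_b\rangle+\delta g$ is a limit of LENS logits of dimension $2m$.

*Step 4: The error.* Each bracket is the average of two terms, with its first argument evaluated at $z$ and at $z'$. The estimates for the two are identical, so consider the first. We have

$$\sum_bP_b(z)\,\delta Q_b-\sum_iu_i(z)\,\delta v_i=\sum_ie_i,\qquad e_i=\sum_{b\le m}\mathbf 1_{E_{i,b}}(z)\,\tilde u_i(z)\,\delta Q_b-u_i(z)\,\delta v_i .$$

Suppose that $R\le w_i$. If $\operatorname{dist}(z,\Gamma_i)>w_i$, both terms of $e_i$ vanish. If $z\in E_{i,b}$ with $b\le m$, then $Q_b=\chi_i$ at both $z$ and $z'$, and only the nearest wall can be crossed. An upward crossing of wall $\nu$ changes $\chi_i$ by $2(-1)^\nu$ and $v_i$ by $\ell_i$, so again $e_i=0$. It follows that

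$$|e_i|\le2\ell_i^2Z\,\mathbf 1_{\delta v_i\ne0}\,\mathbf 1_{c_i(z)>m}+2\ell_iZ(2\ell_i+R)\,\mathbf 1_{R>w_i}.$$

Now fix $z,z'$ and average over the shifts. Let $k$ be the level of $i$. The event $\delta v_i\ne0$ depends only on shift $i$ and has probability at most $R/\ell_i$. The event $c_i(z)>m$ depends only on earlier shifts. It requires $m$ distinct indices $j<i$ with $\operatorname{dist}(z,\Gamma_j)\le3mw_j$, so its probability is at most

$$\Big(\sum_{j<i}\frac{6mw_j}{\ell_j}\Big)^m\lesssim(k+1)^m2^{-km}.$$

Averaging also over $(x,y)$, with Lemma 1(b) and the Cauchy–Schwarz inequality, bounds the mean of $e_i^2$ by

$$C\tau^2\big[(k+1)^m2^{(3-m)k}+16^ke^{-ck^2}\big].$$

The first term dominates the second up to a constant. By Minkowski's inequality, the root mean square of $\sum_ie_i$ is at most

$$C\tau\sum_{k=0}^K(k+1)^{m/2}\,2^{(3-m)k/2}.$$

This is $O(\tau L^{5/2})$ for $m=3$ and $O(\tau)$ for $m=4$. Fix shifts for which the total error is no larger than its mean, and apply (S4) and Lemma 1(a). ∎

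### 3. Lower Bounds

Let $S$ be any LENS logit, and define the constant two-form $\omega(u,v)=v^\top Au$ on $\mathbb R^M$. For any three states, with $\phi_i=\phi(x_i)$,

$$S(x_0,x_1)+S(x_1,x_2)+S(x_2,x_0)=\omega(\phi_1-\phi_0,\ \phi_2-\phi_0).\tag{S5}$$

We test this identity on random points. Suppose that a random pair $(x,y)$ lies in the region of Lemma 1(c) and has density $O(\varepsilon^{-N})$. Its density is then $O(p_\tau)$, and $|S^*|\le1$ on its support. By (S3),

$$\text{the mean of }\min\big(e(x,y)^2,1\big)\text{ is at most }C\tau\Delta(S).\tag{S6}$$

No regularity of $\phi$ is needed.

**Lemma 7.** *If $M<r$, then $\Delta(S)\gtrsim\tau$.*

*Proof.* Choose a point $x_*$ and vectors $b_1,\dots,b_r$ for which the matrix $F_{x_*}(b_i,b_j)$ is invertible. Put $b_0=0$ and

$$x_i=t+\varepsilon(b_i+\eta_i),\qquad0\le i\le r.$$

Here $t$ is uniform in a small fixed ball around $x_*$, the $\eta_i$ are uniform in a small fixed ball around $0$, and all are independent. Each pair $(x_i,x_j)$ with $i\ne j$ satisfies (S6).

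Form the $r\times r$ matrix

$$T_{ij}=S(x_0,x_i)+S(x_i,x_j)+S(x_j,x_0),$$

and define $T^*$ in the same way from $S^*$. By (S5), $\operatorname{rank}T\le M<r$. By Lemma 1(c) and Stokes' theorem,

$$T^*_{ij}=\tfrac12F_t(x_i-x_0,\ x_j-x_0)+O(\varepsilon^3).$$

If the balls are small enough, the least singular value of $T^*$ is at least $c\tau$. Since $T$ is singular, $T-T^*$ has operator norm at least $c\tau$. Therefore $\sum_{i<j}\min(e(x_i,x_j)^2,1)\gtrsim\tau^2$ for every realization. Take the mean and apply (S6). ∎

For $M\le3$, a stronger obstruction comes from the helicity $\int\alpha\wedge d\alpha$ [15] on the boundary of a four-dimensional cube. We discretize it with Whitney forms [16], as is done in Refs. [17,18].

**Lemma 8.** *If $r\ge4$ and $M\le3$, then $\Delta(S)\gtrsim\tau^{1/2}$.*

*Proof.* *Step 1: Sampling.* At some point, $F\wedge F$ is nonzero on some four-plane. By continuity, there are a small four-dimensional cube $Q\subset\mathbb R^N$ and a ball $V$ such that

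$$\Big|\int_{Q+t}F\wedge F\Big|\ge c\qquad\text{for all }t\in V.$$

Divide $Q$ into cubes of side $h\asymp\varepsilon$ and apply the standard Kuhn triangulation. It has finitely many simplex shapes and $O(h^{-3})$ edges on $\partial Q$.

For each vertex $v$, set $x_v=v+t+h\eta_v$. Here $t$ is uniform in $V$, the $\eta_v$ are uniform in the unit ball of $\mathbb R^N$, and all are independent. For each edge $vw$, the pair $(x_v,x_w)$ satisfies (S6).

*Step 2: A discrete helicity.* An edge function $s_{vw}=-s_{wv}$ has the Whitney form

$$\mathcal Ws=\sum_{vw}s_{vw}(\lambda_v\,d\lambda_w-\lambda_w\,d\lambda_v),$$

where the $\lambda_v$ are barycentric coordinates. Its restrictions to shared faces agree, and its restriction to $\partial Q$ involves only boundary edges. On each simplex, $d\mathcal Ws$ is the unique constant two-form whose integral over every triangle equals the sum of $s$ around that triangle. Applying Stokes' theorem simplex by simplex gives

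$$H(s,\tilde s):=\int_Qd\mathcal Ws\wedge d\mathcal W\tilde s=\int_{\partial Q}\mathcal Ws\wedge d\mathcal W\tilde s.\tag{S7}$$

The form $H$ is symmetric. It is unchanged when a difference of vertex values is added to either argument.

Take $s_{vw}=S(x_v,x_w)$. By (S5), $d\mathcal Ws$ is the pullback of $2\omega$ under the piecewise affine interpolation of the values $\phi(x_v)$. Since $M\le3$, we have $\omega\wedge\omega=0$, and hence $H(s,s)=0$.

*Step 3: Comparison with the force.* Define

$$s^0_{vw}=\int_{[v+t,\,w+t]}\alpha,\qquad b_v=\int_{[v+t,\,x_v]}\alpha .$$

Lemma 1(c), together with Stokes' theorem on a quadrilateral of diameter $O(h)$, gives

$$s_{vw}=s^0_{vw}+b_w-b_v+\tilde e_{vw},\qquad\tilde e_{vw}=e(x_v,x_w)+O(h^2).$$

Consequently,

$$0=H(s^0,s^0)+2H(\tilde e,s^0)+H(\tilde e,\tilde e).\tag{S8}$$

On each simplex, $d\mathcal Ws^0$ differs by $O(h)$ from the restriction of $F(\cdot+t)$. Thus $|H(s^0,s^0)|\ge c-O(h)$.

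For the other two terms, we use the boundary expression in (S7). A boundary tetrahedron has volume $O(h^3)$. On it, with the maximum taken over its edges,

$$|\mathcal W\tilde e|\lesssim\frac{\max|\tilde e|}h,\qquad|d\mathcal W\tilde e|\lesssim\frac{\max|\tilde e|}{h^2},\qquad|d\mathcal Ws^0|\lesssim1.$$

Let $Y=\sum_{vw\subset\partial Q}\tilde e_{vw}^2$. Summing over tetrahedra yields

$$|H(\tilde e,\tilde e)|\lesssim Y,\qquad|H(\tilde e,s^0)|\lesssim h^2\sum_{vw\subset\partial Q}|\tilde e_{vw}|\lesssim h^{1/2}Y^{1/2}.$$

For small $h$, Eq. (S8) therefore forces $Y\ge c$. The $O(h^2)$ corrections have squares summing to $O(h)$ over the boundary edges. Hence, for every realization,

$$\sum_{vw\subset\partial Q}\min\big(e(x_v,x_w)^2,1\big)\ge\min\Big(\sum_{vw\subset\partial Q}e(x_v,x_w)^2,\ 1\Big)\ge c.$$

Taking the mean and applying (S6) gives $h^{-3}\tau\Delta(S)\gtrsim1$, which is the claim. ∎

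### 4. Proof of the Theorem

*Proof of Theorem 1.* Part 2 follows from Lemmas 5 and 6 and the upper bound in (S3). Part 3 consists of Lemmas 7 and 8.

For part 1, $M=1$ forces $A=0$, so $S=\delta g$ for some $g$. If $J(S)>-\infty$, the negative part of $\delta g$ is integrable. When $g$ is clipped to a bounded interval, stationarity makes the means of the positive and negative parts of $\delta g$ equal. Monotone convergence then gives $\mathbb E\,\delta g=0$. Since $\log\sigma(s)\le-\log2+s/2$, we obtain $J(S)\le J(0)$. Thus $\Delta_1=\Delta(0)\to\dot S$.

For part 4, the function $a$ is a LENS logit of dimension $2n$, and $\Delta(a)\lesssim\tau^2$ by Lemmas 1 and 2. This settles class (T). In class (L), Eq. (S2) is the logit (1) with $\phi(x)=x$ and $A+B=\Lambda_\tau$, so $\Delta_N=0$. Finally,

$$a=\tfrac12\,y^\top(\Lambda-\Lambda^\top)x+\delta g$$

with $g$ quadratic. The first term needs $r$ linear features. Append the constant feature $1$ and apply Lemma 3 to obtain $\Delta_{r+1}\lesssim\tau^2$. ∎

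**Corollary 1.**

*(a) Theorem 1 also holds when $\phi$ ranges over neural networks of arbitrary width with a fixed bounded, nonconstant activation.*

*(b) $\Delta_M$ is unchanged if the state is observed through an injective Borel map into a Euclidean space. For latent dynamics of class (L), the least $M$ with $\Delta_M=o(\tau)$ is $r$ or $r+1$.*

*(c) In class (L), every affine encoder with $M<r$ has $\Delta(S)\ge c$.*

*Proof.* (a) The encoders in the upper bounds lie in $L^4(\rho)$, where such networks are dense [19]. At fixed $A$ and $B$, convergence of encoders in $L^4$ implies convergence of logits in $L^2$. The lower bounds hold for all encoders.

(b) An injective Borel map has a Borel inverse on its image. It therefore changes neither $S^*$ nor the family of available logits. The second statement follows from parts 3 and 4 of Theorem 1.

(c) By (S2), an affine encoder has $e=(y-x)^\top(\Xi\bar x+b)$ for some $\Xi$ and $b$, where the skew part of $\Xi+\Lambda_\tau$ has rank at most $M$. The skew part of $\Lambda$ has rank $r>M$, so $|\Xi|\ge c$ for small $\tau$. On the region $|\bar x|\le1$, $|y-x|\le\varepsilon$, we have $p_\tau\gtrsim\varepsilon^{-N}$. Equivalence of norms on quadratic polynomials in $\bar x$ and $(y-x)/\varepsilon$ then bounds the left side of (S3) below by $c\tau$. ∎
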